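\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fitt}{Fitt}
\newcommand{\Rees}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\kk}{\Bbbk}

\begin{document}

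\title[The equations of Rees algebras]{A Brian\c con--Skoda theorem for the equations of Rees algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A30; Secondary 13B22, 13D02, 14F18}
\keywords{Rees algebra, conductor, ideal of linear type, Brian\c con--Skoda theorem, uniform Artin--Rees theorem}

\begin{abstract}
The conductor $C(I)$ of an ideal $I$ consists of the ring elements which multiply all equations of the Rees algebra of $I$ into the ideal $L$ of linear equations. For every ideal of analytic spread $\ell$ in a regular, or just pseudo-rational, ring we prove that $\overline{I^{\ell-1}}\subseteq C(I)$. The exponent is optimal. Hence in a regular domain of dimension $d\geq 1$ the Rees algebra is defined by $L:f^{d-1}$, for any non-zero $f\in I$. For a Noetherian ring which is local, or quasi-excellent of finite dimension, we find one exponent $N$ with $I^N\subseteq C(I)$ for all $I$. This follows from a strengthening of the uniform Artin--Rees theorem. In contrast, already in four variables the linear type property cannot be tested on a bounded number of powers. We also answer two questions of Gasanova, Herzog, Jonsson Kling and Moradi on ideals of fiber type.
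\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a Noetherian ring and $I=(f_1,\ldots,f_m)$ an ideal. The Rees algebra $\Rees(I)=\bigoplus_{t\geq0}I^t$ is a quotient $T/J$ of $T=R[y_1,\ldots,y_m]$, where $J$ is generated by the forms $F$ with $F(f_1,\ldots,f_m)=0$. Inside $J$ lie two ideals $K\subseteq L$ which are easy to write down. The first is generated by the Koszul relations $f_iy_j-f_jy_i$. The second is generated by all linear forms in $J$, and $T/L$ is the symmetric algebra $S(I)$. The basic problem of the subject is to pass from $L$ to $J$. The degrees of the missing equations are unbounded even in two variables, as the ideals $(x_1^a,x_2^a,x_1^{a-1}x_2)$ show.

Gasanova, Herzog, Jonsson Kling and Moradi \cite{GHJM} approach this problem through the \emph{conductor} $C(I)=L:_RJ$. Its interest is that $J=L:r$ for every non-zerodivisor $r\in C(I)$, so one wants elements which are known in advance to lie in it. They show that $C(I)$ contains some power of $I$. They also show that it contains $I$ itself for edge ideals and bounded Veronese ideals, but not in general. For graded ideals of dimension at most one in a polynomial ring, there are bounds on the internal degrees of $J/L$ due to Bus\'e and Jouanolou \cite[Proposition~5.5]{BJ} and to Eisenbud, Huneke and Ulrich \cite[Section~9]{EHU}; see also \cite{BCS}. We know of no earlier bound which applies to all ideals of a regular ring.

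In this article we show that the required power of $I$ is bounded in terms of the ring alone, and for regular rings we find the best bound.

Section~1 contains the main result, Theorem~\ref{main}. If $R$ is a regular ring of any characteristic, or more generally a pseudo-rational ring, and $I$ has analytic spread at most $\ell$, then
\[
\overline{I^{\ell-1}}\subseteq C(I)\qquad\text{and}\qquad \overline{I^{\ell}}\,J\subseteq K.
\]
Here the bar denotes integral closure. No further hypothesis on $I$ is needed. The second inclusion contains the Brian\c con--Skoda theorem $\overline{I^\ell}\subseteq I$ of \cite{BS,LS}. For smooth algebras in characteristic zero, $C(I)$ even contains the multiplier ideal of $I^{\ell-1}$. A companion result, Theorem~\ref{fitting}, says that the first non-zero Fitting ideal of a module annihilates the torsion of all its symmetric powers.

In Section~2 we allow arbitrary singularities. If $R$ is local, or quasi-excellent of finite dimension, then there is an integer $N$ such that
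\[
I^N\subseteq C(I)\qquad\text{for all ideals } I\subseteq R,
\]
see Corollary~\ref{uniformC}. We deduce this from a uniform vanishing theorem for maps of $\Tor$, Theorem~\ref{uniform}. Another consequence of that theorem is the uniform Artin--Rees property, which was conjectured by Huneke \cite{Hu} and recently proved by Ma, McDonald, R.G. and Schwede \cite{MMRS}.

Our method owes much to \cite{MMRS}. From there we take the idea of twisting the Buchsbaum--Eisenbud complex on a blowup and descending by a splitting in the derived category, as well as the use of Gabber's uniformization theorem. The Brian\c con--Skoda containment of \cite{MMRS} concerns the zeroth homology of this complex, and the analytic spread enters it by passing to a reduction of $I$. The equations of $\Rees(I)$ form the first homology, and a reduction does not determine them. We therefore truncate the complex at the cohomological dimension of the blowup. To reach the exponent $\ell-1$ we treat all powers of $I$ at once, as a complex of $T$-modules.

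Section~3 shows that Theorem~\ref{main} is sharp. For $n+1$ general forms in $n$ variables in characteristic zero the conductor equals the multiplier ideal, which settles this case of \cite[Question~4.1]{GHJM}. We also answer Questions~4.2 and~4.3 of \cite{GHJM} in the negative. In Section~4 we construct, for every $s\geq 2$, an ideal with four generators in four variables such that $S_t(I)=I^t$ exactly for $t\leq s$. So $J/L$ is uniformly annihilated, but its vanishing cannot be checked in uniformly bounded degrees. Some open problems are collected in Section~5.

\section{Relations of $\Rees(I)$ and the blowup of $I$}

We keep the notation $K\subseteq L\subseteq J\subseteq T$ and grade $T$ by $\deg y_i=1$. The conductor is the annihilator in $R$ of $\Ker(S(I)\to\Rees(I))$, so it does not depend on the generators. We put
\[
\ell(I)=\max\{\dim \Rees(I)\otimes_Rk(\pp) : \pp\in\Spec R\}.
\]
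For a proper ideal of positive height in a local ring this is the usual analytic spread. One always has $\ell(I)\leq m$ and $\ell(I)\leq\max\{1,\dim R\}$.

We call $R$ \emph{pseudo-rational} if all its local rings are pseudo-rational in the sense of Lipman and Teissier \cite{LT}. Such local rings are normal domains. Regular rings are pseudo-rational \cite[Section~4]{LT}, and so are rational singularities in characteristic zero. We use the following facts.
\begin{enumerate}
\item[(F1)] If $R$ is local and pseudo-rational, and $Z\to\Spec R$ is proper and birational with $Z$ integral, then $R\to\RG(Z,\OO_Z)$ has a left inverse in the derived category $D(R)$. See \cite[Section~3]{MMRS}, where the argument is attributed to Kov\'acs.
\item[(F2)] If $Y$ is the blowup of $I$ and $\ell\geq\max\{1,\ell(I)\}$, then $H^i(Y,\mathcal F)=0$ for all $i\geq\ell$ and all quasi-coherent $\mathcal F$. This holds because the fibers of $Y\to\Spec R$ have dimension less than $\ell$.
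\item[(F3)] If $G$ is a bounded complex of free $R$-modules and $\mathcal F$ is quasi-coherent on a proper $R$-scheme $Z$, then $\RG(Z,G\otimes_R\mathcal F)=G\otimes_R\RG(Z,\mathcal F)$, naturally in $G$.
\end{enumerate}

On $\bigwedge R^m\otimes_RT$ consider the Koszul differentials $\iota_y$ and $\iota_f$ of the sequences $y_1,\ldots,y_m$ and $\mathbf f=f_1,\ldots,f_m$. They anticommute. Hence the modules
\[
G_k=\iota_y\bigl(\textstyle\bigwedge^{k+1}R^m\otimes T\bigr)\subseteq\bigwedge^kR^m\otimes T,\qquad k\geq0,
\]
with the differential $\iota_f$ form a complex $G=G(\mathbf f)$ of graded $T$-modules. Each $G_k$ is free over $R$ and is \emph{generated in degree one} over $T$. Moreover $G_0=T_+$ and $H_0(G)=T_+/K$.

For $t\geq1$ we augment the degree $t$ part of $G$ by evaluation at $\mathbf f$. This gives the Buchsbaum--Eisenbud complex
\[
D^t(\mathbf f):\quad\cdots\longrightarrow(G_1)_t\longrightarrow(G_0)_t\longrightarrow R\longrightarrow0,
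\]
with $R$ in homological degree zero. Let $P=\mathbb Z[z_1,\ldots,z_m]$ and $\nn=(z_1,\ldots,z_m)$. Then $D^t=D^t(z_1,\ldots,z_m)$ is a free resolution of $P/\nn^t$, see \cite{BE} or \cite[Section~2.2]{MMRS}. If $P$ acts on $R$ by $z_i\mapsto f_i$, then $D^t(\mathbf f)=D^t\otimes_PR$. It follows that $D^t(\mathbf f)$ is exact when $I=R$, and that in general
\begin{equation}\label{tor}
\Tor_1^P(P/\nn^t,R)=J_t/K_t.
\end{equation}

Now let $R$ be a domain, $I\neq0$, and $Y$ the blowup of $I$. For $k\in\mathbb Z$ let $\OO_Y(k)$ be the invertible fractional ideal $(I\OO_Y)^k$. Thus $\OO_Y\subseteq\OO_Y(-1)\subseteq\OO_Y(-2)\subseteq\cdots$. For $s\geq1$ we define
\[
\tau_s(I)=\{r\in R : R\xrightarrow{\,r\,}R\text{ factors in $D(R)$ through }R\to\RG(Y,\OO_Y(-s))\}.
\]

\begin{Proposition}\label{key}
Let $R$ be a Noetherian domain, $I\neq0$ an ideal and $s\geq1$.
\begin{enumerate}
\item[(a)] If $\ell(I)\leq s+1$, then $\tau_s(I)J\subseteq L$.
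\item[(b)] If $\ell(I)\leq s$, then $\tau_s(I)J\subseteq K$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Since $f_i\OO_Y(-k)\subseteq\OO_Y(-k+1)$, the sheaves $\mathcal B_k=G_k\otimes_R\OO_Y(-k)$ form a complex $\mathcal B$ under $\iota_f$. On the chart where $f_j$ generates $I\OO_Y$, multiplication by $f_j^k$ on $\mathcal B_k$ identifies $\mathcal B$ with $G(\mathbf f/f_j)$. The sequence $\mathbf f/f_j$ generates the unit ideal. Hence evaluation at $\mathbf f$ makes $\mathcal B$ a resolution of $\mathcal A=\bigoplus_{t\geq1}\OO_Y(t)$.

Let $\mathcal B'$ be the subcomplex $0\to\mathcal B_s\to\cdots\to\mathcal B_0\to0$. Its homology is $\mathcal A$ in degree $0$, the image $\mathcal N$ of $\mathcal B_{s+1}\to\mathcal B_s$ in degree $s$, and zero elsewhere. Taking hypercohomology gives an exact sequence of graded $T$-modules
\[
H^s(Y,\mathcal N)\longrightarrow\HH^0(Y,\mathcal B')\longrightarrow H^0(Y,\mathcal A).
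\]
Let $W$ be the kernel of the second map. By (F2), $H^{s+1}$ vanishes on quasi-coherent sheaves. So $H^s(Y,\mathcal N)$, and with it $W$, is a quotient of
\[
H^s(Y,\mathcal B_{s+1})=G_{s+1}\otimes_RH^s(Y,\OO_Y(-s-1)).
\]
Therefore $W$ is generated in degree one over $T$. It is a torsion $R$-module, because $s\geq1$ and $Y\to\Spec R$ is birational. In case (b) we have $W=0$.

Let $r\in\tau_s(I)$, and let $\psi\colon\RG(Y,\OO_Y(-s))\to R$ give the required factorization. Since $\mathcal B'$ stops in degree $s$, it is a subcomplex of $G\otimes_R\OO_Y(-s)$. By (F3) we obtain
\[
\Psi\colon\HH^0(Y,\mathcal B')\longrightarrow H_0\bigl(G\otimes_R\RG(Y,\OO_Y(-s))\bigr)\xrightarrow{1\otimes\psi}H_0(G)=T_+/K.
\]
This map preserves degrees. It is $T$-linear, because multiplication by $y_i$ is an endomorphism of the complex $G$.

The inclusion of $\mathcal B_0$ in $\mathcal B'$ gives a map $\eta\colon T_+\to\HH^0(Y,\mathcal B')$. By the choice of $\psi$, the element $\Psi\eta(F)$ is the class of $rF$. If $F\in J$, then $\eta(F)\in W$. Hence $(rJ+K)/K\subseteq\Psi(W)$, which proves (b).

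In case (a), the $T$-module $\Psi(W)$ is generated by $R$-torsion elements of $T_1/K_1$. These lie in $J_1/K_1$, since $T_1/J_1\cong I$ is torsion-free. Thus $\Psi(W)\subseteq L/K$.
\end{proof}

We denote multiplier ideals by $\mathcal J(-)$, see \cite[Chapter~9]{La}.

\begin{Theorem}\label{main}
Let $R$ be a pseudo-rational ring, for instance a regular ring. Let $I\subseteq R$ be an ideal with $\ell(I)\leq\ell$, where $\ell\geq1$. Then
\[
\overline{I^{\ell-1}}\subseteq C(I)\qquad\text{and}\qquad\overline{I^{\ell}}\,J\subseteq K.
\]
If $R$ is a smooth domain over a field of characteristic zero and $I\neq0$, then moreover $\mathcal J(I^{\ell-1})\subseteq C(I)$ and $\mathcal J(I^{\ell})J\subseteq K$.
\end{Theorem}

\begin{proof}
The inclusions can be checked locally, and they are clear for $I=0$. So let $R$ be a local domain and $I\neq0$. If $\ell=1$, then $Y$ is finite and birational over the normal ring $R$. Hence $I$ is principal and $C(I)=R$. By Proposition~\ref{key}, everything else follows once we show that $\overline{I^s}$, respectively $\mathcal J(I^s)$, lies in $\tau_s(I)$ for all $s\geq1$.

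Let $Z$ be the blowup of $I\cdot\overline{I^s}$, which dominates $Y$. The ideals $I^s\OO_Z\subseteq\overline{I^s}\OO_Z$ are invertible and the larger is integral over the smaller, so they are equal. Thus any $r\in\overline{I^s}$ multiplies $(I\OO_Z)^{-s}$ into $\OO_Z$. With the splitting from (F1) we get a composition
\[
\RG(Y,\OO_Y(-s))\longrightarrow\RG(Z,(I\OO_Z)^{-s})\xrightarrow{\,r\,}\RG(Z,\OO_Z)\longrightarrow R
\]
which sends $1$ to $r$. Hence $r\in\tau_s(I)$.

In the smooth case let $Z$ be a log resolution of $I$. By definition, any $r\in\mathcal J(I^s)$ multiplies $(I\OO_Z)^{-s}$ into the relative canonical sheaf $\omega_{Z/R}$. Since $\RG(Z,\omega_{Z/R})=R$ by Grauert--Riemenschneider vanishing, the same argument applies.
\end{proof}

Since $T/J$ is torsion-free over a domain, we obtain

\begin{Corollary}
Let $R$ be a pseudo-rational domain of dimension $d\geq1$. For every ideal $I$ and every non-zero $f\in I$, the defining ideal of $\Rees(I)$ is $J=L:f^{d-1}=K:f^d$.
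\end{Corollary}

To recover the inclusion $\overline{I^\ell}\subseteq I$ from Theorem~\ref{main}, choose generators with $f_m=0$. Then $y_m\in J$, and $ry_m\in K$ forces $r\in I$.

The method also applies to modules. The next result is in the spirit of the Jacobian theorem of Lipman and Sathaye \cite{LS}, a presentation matrix being the Jacobian matrix of the linear relations.

\begin{Theorem}\label{fitting}
Let $R$ be a pseudo-rational domain and $E$ a finitely generated $R$-module of rank $e$. Then $\Fitt_e(E)$ annihilates the $R$-torsion of $S(E)$. In particular, $\Fitt_1(I)\subseteq C(I)$ for every non-zero ideal $I$.
\end{Theorem}

\begin{proof}
We may assume that $R$ is local. Present $E$ with $m$ generators, and let $g=m-e$. If $g=0$, then $E$ is free. Otherwise let $\Delta\neq0$ be a $g\times g$ minor of the presentation matrix, and let $\varphi\colon R^g\to R^m$ be given by the columns involved. Let $Q=\bigwedge R^g\otimes T$ be the Koszul complex of the corresponding $g$ linear forms in $T$. Then $S(E)$ is a quotient of $H_0(Q)$, and the two agree over the fraction field.

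Let $Z$ be the blowup of $I_g(\varphi)$. Consider a chart on which $I_g(\varphi)\OO_Z$ is generated by the determinant of a submatrix $A$ of $\varphi$. By Cramer's rule, $\varphi A^{-1}$ has regular entries, and it contains an identity block. Hence the saturation $\mathcal M\subseteq\OO_Z^m$ of the image of $\varphi$ is a subbundle, and on this chart $\OO_Z^g\to\mathcal M$ has matrix $A$. The Koszul complex $\mathcal Q=\bigwedge\mathcal M\otimes_RT$ resolves the torsion-free algebra $S(\OO_Z^m/\mathcal M)$.

The natural chain map $Q\otimes\OO_Z\to\mathcal Q$ is locally given by the matrices $\bigwedge^kA$. By Jacobi's identity, the entries of $\det(A)\bigwedge^kA^{-1}$ are minors of $A$ up to sign. Since $\det(A)$ divides $\Delta$ on the chart, $\Delta$ times the generic inverse is a chain map $\mathcal Q\to Q\otimes\OO_Z$. In homological degree zero it is multiplication by $\Delta$.

Let $F\in T$ represent a torsion element of $S(E)$. Then $F$ is zero in $\HH^0(Z,\mathcal Q)=H^0(Z,S(\OO_Z^m/\mathcal M))$. So $\Delta F$ is zero in $H_0(Q\otimes\RG(Z,\OO_Z))$. By (F1) it is zero in $H_0(Q)$, and hence in $S(E)$.
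\end{proof}

\section{Uniform bounds in singular rings}

Let $\mathbf f=f_1,\ldots,f_m$ be any sequence in $R$, and let $P$ and $\nn$ be as in Section~1. For an $R$-module $M$ and $t\geq1$ we put
\[
H_i^t(\mathbf f;M)=\Tor_i^P(P/\nn^t,M)=H_i(D^t\otimes_PM).
\]
The surjection $P/\nn^{t+1}\to P/\nn^t$ induces maps $\partial\colon H_i^{t+1}(\mathbf f;M)\to H_i^t(\mathbf f;M)$. We lift it to a homogeneous chain map $D^{t+1}\to D^t$, again called $\partial$. For $i\geq1$ the graded $P$-module $D_i^t$ is generated in degree $t+i-1$. So for $i\geq1$ both $\partial_i$ and the differential $d_{i+1}$ are matrices of linear forms in $z_1,\ldots,z_m$.

\begin{Lemma}\label{principal}
If $R$ is a domain and $(\mathbf f)$ is principal, then $\partial\colon H_i^{t+1}(\mathbf f;R)\to H_i^t(\mathbf f;R)$ is zero for all $i,t\geq1$.
\end{Lemma}

\begin{proof}
If $(\mathbf f)=0$, then $\partial_i$ specializes to zero. Otherwise $\mathbf f=g\mathbf f'$ with $g\neq0$ and $(\mathbf f')=R$. Write $d',\partial'$ for the matrices evaluated at $\mathbf f'$. Let $v$ be an $i$-cycle of $D^{t+1}(\mathbf f)$. Since $d_i$ is a power of $g$ times $d_i'$, we have $d'v=0$. As $D^t(\mathbf f')$ is exact, $\partial'v=d'w$ for some $w$. Then $\partial v=g\partial'v=gd'w=dw$.
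\end{proof}

We globalize this by a standard filtration argument, compare \cite[Lemma~3.2]{Bh}. For a proper $R$-scheme $X$, let $\mathcal H_q^t(X)$ be the $q$th homology sheaf of $D^t\otimes_P\OO_X$, and set
\[
\HH_i^t(X)=\HH^{-i}(X,D^t\otimes_P\OO_X)=H_i\bigl(D^t\otimes_P\RG(X,\OO_X)\bigr).
\]
The hypercohomology spectral sequence gives a finite filtration $\HH_i^t(X)=\Phi^0\supseteq\Phi^1\supseteq\cdots$, where $\Phi^p/\Phi^{p+1}$ is a subquotient of $H^p(X,\mathcal H_{i+p}^t(X))$. Its functoriality yields the following.
\begin{enumerate}
\item[$(*)$] Let $\pi\colon X'\to X$ be a morphism of proper $R$-schemes. Suppose that the map $\pi^{-1}\mathcal H_q^{t+a}(X)\to\mathcal H_q^t(X')$ induced by $\partial^a$ is zero for all $q\geq1$. Then for $i\geq1$ the map $\HH_i^{t+a}(X)\to\HH_i^t(X')$ sends each $\Phi^p$ into $\Phi^{p+1}$.
\end{enumerate}

\begin{Proposition}\label{prozero}
Let $R$ be a pseudo-rational local ring, and let $\ell\geq1$ satisfy $\ell((\mathbf f))\leq\ell$. Then $\partial^\ell\colon H_i^{t+\ell}(\mathbf f;R)\to H_i^t(\mathbf f;R)$ is zero for all $i,t\geq1$.
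\end{Proposition}

\begin{proof}
By Lemma~\ref{principal} we may assume $(\mathbf f)\neq0$. Let $Y$ be the blowup of $(\mathbf f)$. The same lemma, applied to the local rings of $Y$, shows that $(*)$ applies to the identity of $Y$ with $a=1$. By (F2) we have $\Phi^\ell=0$, so $\partial^\ell$ vanishes on $\HH_i^{t+\ell}(Y)$. Finally, $H_i^t(\mathbf f;R)\to\HH_i^t(Y)$ is injective by (F1).
\end{proof}

We need Gabber's weak local uniformization theorem \cite[Expos\'e~VII, Th\'eor\`eme~1.1]{ILO}. Combined with the standard form of coverings for the alteration topology \cite[Expos\'e~II, \S3]{ILO}, it says the following.
\begin{enumerate}
\item[(G)] Let $X$ be an integral quasi-excellent Noetherian scheme. There is a proper, surjective, generically finite morphism $X'\to X$ with $X'$ integral which, Zariski locally on $X'$, factors through regular integral schemes that are of finite type, dominant and generically finite over $X$.
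\end{enumerate}
By the dimension inequality, all these schemes have dimension at most $\dim X$.

\begin{Theorem}\label{uniform}
Let $R$ be a Noetherian ring which is local, or quasi-excellent of finite dimension. Let $M$ be a finitely generated $R$-module. Then there is an integer $N$ such that
\[
\partial^N\colon H_i^{t+N}(\mathbf f;M)\longrightarrow H_i^t(\mathbf f;M)
\]
is zero for all $i,t\geq1$ and all finite sequences $\mathbf f$ in $R$, of any length.
\end{Theorem}

\begin{proof}
The completion of a local ring is faithfully flat and excellent. So we may assume that $R$ is quasi-excellent of dimension at most $d$, where $d\geq1$.

Call $M$ \emph{good} if such an $N$ exists. By the long exact sequence of $\Tor$, an extension of two good modules is good, with the sum of the two exponents. It therefore suffices to show that $R/\pp$ is good for every prime $\pp$. As in \cite{Hu} we use Noetherian induction. Thus we may assume that $M=R$ is a domain and that $R/cR$ is good for every $c\neq0$.

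Applying (G) repeatedly, we get morphisms
\[
X_{d+1}\longrightarrow X_d\longrightarrow\cdots\longrightarrow X_0=\Spec R,
\]
which do not depend on $\mathbf f$. Each map of local rings induced by $X_{j+1}\to X_j$ factors through a regular local ring of dimension at most $d$. By Proposition~\ref{prozero}, $(*)$ applies to each of these morphisms with $a=d$. On $X_{d+1}$ we have $\Phi^{d+1}=0$, since $\dim X_{d+1}\leq d$. Hence, with $b=d(d+1)$, the composition
\[
H_i^{t+b}(\mathbf f;R)\xrightarrow{\,\partial^b\,}H_i^t(\mathbf f;R)\longrightarrow\HH_i^t(X_{d+1})
\]
is zero for all $\mathbf f$ and all $i,t\geq1$.

The complex $A=\RG(X_{d+1},\OO_{X_{d+1}})$ has bounded, finitely generated cohomology, so $\Hom_{D(R)}(A,R)$ commutes with localization. Over the fraction field of $R$, the map $R\to A$ has a left inverse. Clearing denominators, we find a map $A\to R$ whose composition with $R\to A$ is multiplication by some $c\neq0$. This $c$ does not depend on $\mathbf f$, and $c\,\partial^b=0$ on $H_i^{t+b}(\mathbf f;R)$.

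Let $b'$ be an exponent for the good module $R/cR$, and let $v\in H_i^{t+b+b'}(\mathbf f;R)$. The sequence
\[
H_{i+1}^{t+b'}(\mathbf f;R/cR)\longrightarrow H_i^{t+b'}(\mathbf f;R)\xrightarrow{\,c\,}H_i^{t+b'}(\mathbf f;R)
\]
is exact and compatible with $\partial$. So $\partial^bv$ comes from the left hand term, which is killed by $\partial^{b'}$. Thus $N=b+b'$ works.
\end{proof}

\begin{Corollary}\label{uniformC}
Let $R$ be as in Theorem~\ref{uniform}. There is an integer $N$ such that $I^NJ\subseteq K$, and hence $I^N\subseteq C(I)$, for all ideals $I\subseteq R$. In particular, $J=L:f^N$ for every non-zerodivisor $f\in I$.
\end{Corollary}

\begin{proof}
Take $N$ as in Theorem~\ref{uniform} for $M=R$. Multiplication by $u\in\nn^N$ on $P/\nn^t$ factors as $P/\nn^t\xrightarrow{u}P/\nn^{t+N}\to P/\nn^t$. Therefore $I^N$ annihilates $H_1^t(\mathbf f;R)$, which is $J_t/K_t$ by \eqref{tor}. The last assertion holds because $f$ is a non-zerodivisor on $T/J$.
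\end{proof}

\begin{Remarks}
(a) Let $M'\subseteq M$ be finitely generated modules. The connecting homomorphism maps $H_1^t(\mathbf f;M/M')$ onto $(I^tM\cap M')/I^tM'$. So Theorem~\ref{uniform} gives an $N$ with $I^{t+N}M\cap M'\subseteq I^tM'$ for all $I$ and $t$. This is the uniform Artin--Rees theorem of \cite{Hu,MMRS}.

(b) For singular rings, $N$ cannot be bounded in terms of the dimension. Let $R=\kk[x]/(x^n)$ with $n\geq2$, and $I=(x)$. Then $S_t(I)\cong R/(x^{n-1})$ for $t\geq1$ and $I^n=0$. Hence $C(I)=I^{n-1}$.
\end{Remarks}

\section{The conductor of some extremal ideals}

In this section $\kk$ is a field. Upper bounds for the conductor will come from a substitution.

\begin{Lemma}\label{subst}
Let $I=(f_0,\ldots,f_n)$ and $q=(1,q_1,\ldots,q_n)\in R^{n+1}$. If $r\in R$ and $F\in T$ satisfy $rF\in L$, then $rF(q)f_0\in(f_1-q_1f_0,\ldots,f_n-q_nf_0)$.
\end{Lemma}

\begin{proof}
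Put $q_0=1$. For each linear relation $\sum b_iy_i$ we have $(\sum b_iq_i)f_0=\sum b_i(q_if_0-f_i)$.
\end{proof}

\subsection{Almost complete intersections}

Let $R=\kk[x_1,\ldots,x_n]$ with $n\geq2$, and let $\mm$ be its graded maximal ideal.

\begin{Example}\label{sharp}
Let $f_0=x_1\cdots x_n$ and $f_i=x_i^n$ for $1\leq i\leq n$. The ideal $I=(f_0,\ldots,f_n)$ has $\ell(I)=n$, and $F=y_0^n-y_1\cdots y_n$ belongs to $J$. Suppose that $f_1^{n-2}F\in L$. Lemma~\ref{subst} with $q=(1,1,0,\ldots,0)$ then gives
\[
(x_1\cdots x_n)^{n-1}\in(x_1^n-x_1\cdots x_n,\ x_2^n,\ldots,x_n^n).
\]
This is false, since the lexicographic initial ideal of the right hand side is $(x_1^n,\ldots,x_n^n)$. Thus $I^{n-2}\not\subseteq C(I)$. So the exponent $\ell-1$ in Theorem~\ref{main} is optimal for every $\ell\geq2$ and over every field.
\end{Example}

The multiplier ideal in Theorem~\ref{main} can be the whole conductor. In the next result the inclusion $\supseteq$ also follows from the degree bounds in \cite{BJ,BCS}.

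\begin{Proposition}\label{general}
Let $\kk$ be algebraically closed of characteristic zero. Let $I=(f_0,\ldots,f_n)$ be $\mm$-primary and generated by forms of degree $a\geq2$. Assume that the morphism $\PP^{n-1}\to\PP^n$ which they define is birational onto its image, as is the case for general forms. Then
\[
C(I)=\mathcal J(I^{n-1})=\mm^{(n-1)(a-1)}.
\]
\end{Proposition}

\begin{proof}
Since $\overline I=\mm^a$, we have $\mathcal J(I^{n-1})=\mm^{(n-1)(a-1)}$, and this lies in $C(I)$ by Theorem~\ref{main}. As $C(I)$ is graded, it remains to exclude a non-zero form $r\in C(I)$ of degree $\nu=(n-1)(a-1)-1$.

Choose coordinates on $\PP^n$ such that the line $y_2=\cdots=y_n=0$ is general. Then $\Gamma=V(f_2,\ldots,f_n)$ consists of $a^{n-1}$ reduced points, and we may assume that $rf_0$ vanishes at none of them. By birationality, the values $\lambda_p=f_1(p)/f_0(p)$ with $p\in\Gamma$ are distinct. Fix coordinate vectors for these points. The Hilbert function of the complete intersection $\Gamma$ has the value $a^{n-1}-1$ in degree $\nu$. So there are $c_p\in\kk$, not all zero, with $\sum_pc_ph(p)=0$ for all $h\in R_\nu$.

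Let $F\in\kk[y_0,\ldots,y_n]$ be the equation of the image, so that $F\in J$. If $\lambda\in\kk$ differs from all $\lambda_p$, then $F(1,\lambda,0,\ldots,0)\neq0$. By Lemma~\ref{subst} there is $h\in R_\nu$ with $rf_0=h(f_1-\lambda f_0)$ on $\Gamma$. Hence
\[
\sum_{p\in\Gamma}\frac{c_p\,r(p)}{\lambda_p-\lambda}=0
\]
for infinitely many $\lambda$. This forces $c_pr(p)=0$ for all $p$, a contradiction.
\end{proof}

\subsection{Ideals of fiber type}

An ideal generated by monomials of one degree is of \emph{fiber type} if $J$ is generated by $L$ and $J\cap\kk[y_1,\ldots,y_m]$. Question~4.3 of \cite{GHJM} asks whether $I\subseteq C(I)$ holds for ideals of fiber type. Question~4.2 asks whether a squarefree monomial ideal of fiber type has a squarefree conductor. Our counterexamples use a construction modeled on the ideals of Herzog and Hibi \cite{HH}.

Let $\Omega$ be a finite set. For $A\subseteq\Omega$ put $u_A=\prod_{i\in A}x_i\prod_{i\notin A}z_i\in\kk[x_i,z_i : i\in\Omega]$.

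\begin{Lemma}\label{fiber}
Let $\mathcal U$ be a family of subsets of $\Omega$ which is closed under taking supersets. Then $I_{\mathcal U}=(u_A : A\in\mathcal U)$ is of fiber type.
\end{Lemma}

\begin{proof}
The ideal $J$ is spanned by differences of monomials $wy_{A_1}\cdots y_{A_t}$ with the same $t$ and the same image $wu_{A_1}\cdots u_{A_t}=x^\alpha z^\beta$. If $x_i$ divides $w$ and $i\notin A_k$ for some $k$, we rewrite the monomial by the linear relation $x_iy_{A_k}-z_iy_{A_k\cup\{i\}}$. This lowers the $x$-degree of $w$, so the process stops. At that point each $i$ lies in exactly $\min\{\alpha_i,t\}$ of the sets $A_k$. Then $u_{A_1}\cdots u_{A_t}$, and hence $w$, is determined by $t$, $\alpha$ and $\beta$. So modulo $L$ each of our differences is a multiple of a relation with coefficients in $\kk$.
\end{proof}

\begin{Theorem}
For every $n\geq3$ there is a squarefree monomial ideal $I'$ of fiber type with $(I')^{n-2}\not\subseteq C(I')$. In particular, $I'\not\subseteq C(I')$, and $C(I')$ is not squarefree.
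\end{Theorem}

\begin{proof}
Let $\Omega=[n]\times[n]$, with rows $A_1,\ldots,A_n$ and columns $B_1,\ldots,B_n$. Let $\mathcal U$ consist of the sets which contain a row or a column, and let $I'=I_{\mathcal U}$. This ideal is of fiber type by Lemma~\ref{fiber}, and $F'=y_{B_1}\cdots y_{B_n}-y_{A_1}\cdots y_{A_n}$ is an equation of $\Rees(I')$.

Let $I$ and $F$ be as in Example~\ref{sharp}. The substitution $x_{ij}\mapsto x_i$, $z_{ij}\mapsto1$ maps $I'$ into $I$, with $u_{A_i}\mapsto f_i$ and $u_{B_j}\mapsto f_0$. The induced map $S(I')\to S(I)$ sends the class of $u_{A_1}^{n-2}F'$ to that of $f_1^{n-2}F$, which is non-zero. So $u_{A_1}^{n-2}\notin C(I')$. Since $C(I')$ contains a power of $I'$, it is not a radical ideal.
\end{proof}

\section{Testing the linear type property}

For ideals of projective dimension at most one, and for perfect Gorenstein ideals of grade three, Tchernev \cite{Tc} characterizes the bijectivity of $S_t(I)\to I^t$ by bounds on local numbers of generators. In view of this and of Theorem~\ref{main}, one might hope that in a regular ring the first non-linear equation appears in a degree bounded in terms of the dimension. We show that it need not.

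Let $\kk$ be algebraically closed, $R=\kk[u,v,x,z]$ and $\PP^3=\operatorname{Proj}R$. Let $V$ be the $\kk$-vector space with basis $y_1,\ldots,y_4$, and write $V_t$ for its $t$th symmetric power.

\begin{Lemma}\label{criterion}
Let $X\subset\PP^3$ be a locally complete intersection curve with ideal sheaf $\II$. Assume that $M=H^1_*(\II)$ is generated by $M_0$ as an $R$-module. Let $f\colon V\to H^0(\II(a))$ be a linear map whose image generates $\II(a)$, and let $I=(f(V))$. Let $W$ be the kernel of the multiplication map $M_0\otimes V\to H^1(\II^2(a))$. Then for $t\geq2$ the map $S_t(I)\to I^t$ is bijective if and only if
\[
\mu_t\colon\Hom_\kk(M_0,V_{t-2})\longrightarrow\Hom_\kk(W,V_{t-1}),\qquad\mu_t(q)\Bigl(\sum_jm_j\otimes y_j\Bigr)=\sum_jq(m_j)y_j,
\]
is injective.
\end{Lemma}

\begin{proof}
The kernel $\mathcal Z$ of $V\otimes\OO\to\II(a)$ is a vector bundle of rank three. Let $\mathcal K_t$ be the kernel of $V_t\otimes\OO\to\II^t(at)$, so that $H^0_*(\mathcal K_t)=J_t$ and $\mathcal K_1=\mathcal Z$. Locally $\II$ is of linear type, and after a change of basis its linear relations are $g_2y_1-g_1y_2$, $y_3$, $y_4$, where $\II=(g_1,g_2)$. These form a regular sequence. So the Koszul complex
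\begin{equation}\label{koszul}
0\to\textstyle\bigwedge^3\mathcal Z\otimes V_{t-3}\to\bigwedge^2\mathcal Z\otimes V_{t-2}\to\mathcal Z\otimes V_{t-1}\to\mathcal K_t\to0
\end{equation}
is exact. The line bundle $\bigwedge^3\mathcal Z$ has $H^1_*=H^2_*=0$. It follows that
\[
J_t/L_t\cong\Ker\bigl(H^1_*(\textstyle\bigwedge^2\mathcal Z)\otimes V_{t-2}\longrightarrow H^1_*(\mathcal Z)\otimes V_{t-1}\bigr).
\]
The map is $\sum_j\iota_j\otimes y_j$, where $\iota_j\colon\bigwedge^2\mathcal Z\to\mathcal Z$ is contraction with the $j$th coordinate.

For local sections $\omega,\omega'$ of $\bigwedge^2\mathcal Z$ we have $\iota_j\omega\wedge\omega'+\omega\wedge\iota_j\omega'=\iota_j(\omega\wedge\omega')=0$. So the adjoint of $\iota_j$ under the perfect pairing $\mathcal Z\otimes\bigwedge^2\mathcal Z\to\bigwedge^3\mathcal Z$ is $-\iota_j$. By Serre duality, $J_t=L_t$ if and only if the $R$-linear map
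\begin{equation}\label{dual}
\textstyle\sum_j\iota_j\otimes y_j^*\colon H^2_*(\bigwedge^2\mathcal Z)\otimes V_{t-1}^*\longrightarrow H^2_*(\mathcal Z)\otimes V_{t-2}^*
\end{equation}
is surjective. Here $y_j^*$ is the transpose of multiplication by $y_j$.

We have $H^2_*(\mathcal Z)=M(a)$, so surjectivity need only be checked in degree $-a$. Moreover $H^2(\mathcal K_2(-a))=H^1(\II^2(a))$. Hence \eqref{koszul} with $t=2$ shows that the image of $\sum_j\iota_j\otimes y_j\colon H^2((\bigwedge^2\mathcal Z)(-a))\to M_0\otimes V$ is $W$. Thus in degree $-a$ the map \eqref{dual} has the same image as the contraction $W\otimes V_{t-1}^*\to M_0\otimes V_{t-2}^*$, which is the transpose of $\mu_t$.
\end{proof}

\begin{Theorem}\label{notest}
For every $s\geq2$ there is an ideal $I\subset\kk[u,v,x,z]$, generated by four forms of the same degree, such that $S_t(I)\to I^t$ is bijective if and only if $t\leq s$.
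\end{Theorem}

\begin{proof}
We first choose the curve. Take distinct $\alpha_1,\ldots,\alpha_s\in\kk$, and put $h_i=x-\alpha_iu$, $h_i'=z-\alpha_iv$ and $\pp_i=(h_i,h_i')$. Let $X'$ be the union of the disjoint lines $V(\pp_i)$, with ideal sheaf $\II'$. Let $c=2s-2$. Choose $b>c$ so large that $\II'^2(b+c)$ is globally generated and has $H^1=0$, and put $a=2b+c$.

Let $X$ be the disjoint union of $X'$ and $X''=V(u^b,v^b)$. Each connected component of $X$ is a complete intersection, so $H^0_*(\OO_X)$ is generated by the idempotents of the components. Hence its quotient $M=H^1_*(\II)$ is generated by $M_0$. The idempotents $e_1,\ldots,e_s$ of the lines give a basis of $M_0$.

Next we choose $f$. Let $A=\kk[u,v]$. Since $R=A[h_i,h_i']$, the coefficients of $h_i$ and $h_i'$ identify $(\pp_i/\pp_i^2)_a$ with $A_{a-1}\oplus A_{a-1}$. The subspace
\[
U=u^{2b}A_{c-1}+u^bv^bA_{c-1}+v^{2b}A_{c-1}\subset A_{a-1}
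\]
has codimension $2(b-c)\geq2$. Let $\xi_1=(u^{a-1},0)\in U\oplus U$, and let $\xi_2,\xi_3,\xi_4\in A_{a-1}\oplus A_{a-1}$ be general. These three are linearly independent modulo $U\oplus U$, and they generate $\OO_{\PP^1}(a-1)^2$. Choose pairwise linearly independent $\lambda_1,\ldots,\lambda_s\in V$, and isomorphisms $\rho_i\colon V\to\langle\xi_1,\ldots,\xi_4\rangle$ with $\rho_i(\lambda_i)=\xi_1$.

The map $H^0(\II'(b+c))\to\bigoplus_i(\pp_i/\pp_i^2)_{b+c}$ is surjective, and $A_{a-1}=u^bA_{b+c-1}+v^bA_{b+c-1}$. So there is a linear map $f\colon V\to H^0(\II(a))$ which induces $\rho_i$ modulo $\pp_i^2$ for all $i$. Its image generates $\II(a)$ along $X'$.

We may add to each $f(y_j)$ an element of $u^b\Theta+v^b\Theta$, where $\Theta=H^0(\II'^2(b+c))$. This space generates $\II(a)$ outside $X'$. Hence the failure of the four sections to generate $\II(a)$ has codimension four at a point outside $X$, and codimension three at a point of the curve $X''$. By counting dimensions, a general choice generates $\II(a)$ everywhere. So Lemma~\ref{criterion} applies.

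We now compute $W$. By the sequence $0\to\II^2\to\II\to\II/\II^2\to0$, an element $\sum_ie_i\otimes w_i$ lies in $W$ if and only if there is $g\in R_a$ with
\begin{equation}\label{g}
g\in(u^b,v^b)^2\qquad\text{and}\qquad g\equiv f(w_i)\bmod\pp_i^2\quad\text{for all }i.
\end{equation}
Suppose that such a $g$ exists. Then $g=u^{2b}g_1+u^bv^bg_2+v^{2b}g_3$ with $g_j\in R_c$. So the coefficients of $h_i$ and $h_i'$ in $g$ lie in $U$. This means that $\rho_i(w_i)\in U\oplus U$, and hence $w_i=\gamma_i\lambda_i$ with $\gamma_i\in\kk$. Setting $u=1$ and $v=z=0$ in $g$, we get a polynomial $p(x)$ with
\begin{equation}\label{p}
\deg p\leq2s-2\qquad\text{and}\qquad p\equiv\gamma_i(x-\alpha_i)\bmod(x-\alpha_i)^2\quad\text{for all }i.
\end{equation}
Conversely, if $p$ satisfies \eqref{p}, then $g=u^ap(x/u)$ satisfies \eqref{g} with $w_i=\gamma_i\lambda_i$.

Let $\Pi=\prod_i(x-\alpha_i)$ and $\beta_i=\Pi'(\alpha_i)^{-2}$. The only polynomial of degree less than $2s$ which satisfies the congruences in \eqref{p} is $\Pi^2\sum_i\beta_i\gamma_i/(x-\alpha_i)$. Its coefficient of $x^{2s-1}$ is $\sum_i\beta_i\gamma_i$. Therefore
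\[
W=\Bigl\{\sum_i\gamma_i\,e_i\otimes\lambda_i\ :\ \sum_i\beta_i\gamma_i=0\Bigr\}.
\]
Consequently, $\mu_t(q)=0$ if and only if there is $Q\in V_{t-1}$ with $\lambda_iq(e_i)=\beta_iQ$ for all $i$. A non-zero solution exists exactly when $\lambda_1\cdots\lambda_s$ divides a non-zero form of degree $t-1$, that is, when $t>s$.
\end{proof}

\section{Questions and open problems}

\begin{Question}
Is there an integer $t_0$ such that an ideal of a three-dimensional regular local ring is of linear type as soon as $S_t(I)=I^t$ for all $t\leq t_0$? By Theorem~\ref{notest} there is none in dimension four.
\end{Question}

\begin{Question}
Let $I$ be generated by $r>n$ general forms of degree $a\geq 2$ in $n$ variables, in characteristic zero. Theorem~\ref{main} gives $\mm^{(n-1)(a-1)}\subseteq C(I)$, with equality for $r=n+1$ by Proposition~\ref{general}. Our methods do not decide \cite[Question~4.1]{GHJM} for $r\geq n+2$. Is there a refinement of Proposition~\ref{key} which takes the degrees of the syzygies into account and is sharp for all $r$?
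\end{Question}

\begin{thebibliography}{99}

\bibitem{Bh} B. Bhatt, \emph{Derived splinters in positive characteristic}, Compos. Math. \textbf{148} (2012).

\bibitem{BS} J. Brian\c con and H. Skoda, \emph{Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de $\mathbf C^n$}, C. R. Acad. Sci. Paris S\'er. A \textbf{278} (1974).

\bibitem{BE} D. A. Buchsbaum and D. Eisenbud, \emph{Generic free resolutions and a family of generically perfect ideals}, Adv. Math. \textbf{18} (1975).

\bibitem{BCS} L. Bus\'e, M. Chardin and A. Simis, \emph{Elimination and nonlinear equations of Rees algebras}, J. Algebra \textbf{324} (2010).

\bibitem{BJ} L. Bus\'e and J.-P. Jouanolou, \emph{On the closed image of a rational map and the implicitization problem}, J. Algebra \textbf{265} (2003).

\bibitem{EHU} D. Eisenbud, C. Huneke and B. Ulrich, \emph{The regularity of Tor and graded Betti numbers}, Amer. J. Math. \textbf{128} (2006).

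\bibitem{GHJM} O. Gasanova, J. Herzog, F. Jonsson Kling and S. Moradi, \emph{On the Rees algebra and the conductor of an ideal}, arXiv:2407.06922.

\bibitem{HH} J. Herzog and T. Hibi, \emph{Distributive lattices, bipartite graphs and Alexander duality}, J. Algebraic Combin. \textbf{22} (2005).

\bibitem{Hu} C. Huneke, \emph{Uniform bounds in Noetherian rings}, Invent. Math. \textbf{107} (1992).

\bibitem{ILO} L. Illusie, Y. Laszlo and F. Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque \textbf{363--364} (2014).

\bibitem{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem{LS} J. Lipman and A. Sathaye, \emph{Jacobian ideals and a theorem of Brian\c con--Skoda}, Michigan Math. J. \textbf{28} (1981).

\bibitem{LT} J. Lipman and B. Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c con--Skoda about integral closures of ideals}, Michigan Math. J. \textbf{28} (1981).

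\bibitem{MMRS} L. Ma, P. M. McDonald, R. R.G. and K. Schwede, \emph{The Brian\c con--Skoda theorem for pseudo-rational and Du Bois singularities and uniformity in excellent rings}, arXiv:2510.11540.

\bibitem{Tc} A. B. Tchernev, \emph{Torsion freeness of symmetric powers of ideals}, Trans. Amer. Math. Soc. \textbf{359} (2007).

\end{thebibliography}

\end{document}
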